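\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\bp{{\bar\partial}}
\def\g{\mathfrak g}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\def\ft{\mathfrak t}
\def\fS{\mathfrak S}
\def\bk{\mathbf k}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Invariant theory for arc spaces of the special linear group: vectors, covectors and tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linshaw and Song proved the arc space analogue of the fundamental theorems of invariant theory for $SL_h$ acting on vectors and covectors. In characteristic zero, we show that the first fundamental theorem still holds if one adds a matrix, or a skew-symmetric two-tensor together with a second symmetric or skew-symmetric two-tensor, each of either variance. The relations are differentially finitely generated in degree at most $7h^2$. For $h\geq 9$ this list is complete: in all other cases, with enough vectors and covectors, the invariant ring is not even differentially finitely generated.
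\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero, let $G=SL_h(K)$ with $h\geq2$, and let $W=K^{\oplus h}$. We consider the modules
\begin{equation}\label{V}
V=U\oplus W^{\oplus p}\oplus {W^*}^{\oplus q},
\end{equation}
where $U$ is a fixed finite-dimensional $G$-module and $p,q$ are arbitrary. A first fundamental theorem (FFT) gives generators for an invariant ring, and a second fundamental theorem (SFT) describes their relations.

\subsection{Invariant theory for arc spaces}
The arc space $J_\infty(V)$ has $K$-points $V[[t]]$ and carries an action of $J_\infty(G)$. For $f\in K[V]$, let $\bp^kf$ be the coefficient of $t^k$ in $f(v(t))$. Then $\bp^k=\partial^k/k!$ for a derivation $\partial$ of $K[J_\infty(V)]$. Derivatives of invariants are invariant, which gives a homomorphism
\begin{equation}\label{map}
K[J_\infty(V/\!\!/G)]\to K[J_\infty(V)]^{J_\infty(G)}.
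\end{equation}
Linshaw, Schwarz and Song \cite{LSS} studied when this map is surjective, and when its target is finitely generated as a differential algebra. They proved surjectivity when $V/\!\!/G$ is smooth, and in some complete intersection cases. For $U=0$, Linshaw and Song \cite{LS3} proved surjectivity for all $p,q$ in every characteristic, with explicit relations and a standard monomial basis.

Call $U$ \emph{admissible} if $U$ or $U^*$ is a direct summand of one of
\begin{gather*}
W\otimes W^*,\qquad S^2W\oplus\Lambda^2W,\qquad S^2W\oplus\Lambda^2W^*,\\
\Lambda^2W\oplus\Lambda^2W,\qquad \Lambda^2W\oplus\Lambda^2W^*.
\end{gather*}
We prove two theorems.

\begin{thm}\label{main}
Let $U$ be admissible, let $p,q\geq0$, and let $f_1,\dots,f_l$ be minimal homogeneous generators of $K[V]^G$.
\begin{enumerate}
\item $K[J_\infty(V)]^{J_\infty(G)}$ is generated by the elements $\bp^kf_i$, $k\geq0$.
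\item The ideal of relations among them is generated by finitely many relations of degree at most $7h^2$ and their derivatives. Here $\bp^kf_i$ has the degree of $f_i$.
\item The kernel of \eqref{map} is the nilradical, which is therefore differentially finitely generated.
\end{enumerate}
\end{thm}

\begin{thm}\label{converse}
Let $h\geq9$ or $h\leq3$, and suppose that $U$ has no summand $K$, $W$ or $W^*$. The following are equivalent.
\begin{enumerate}
\item $U$ is admissible.
\item The map \eqref{map} is surjective for all $p,q$.
\item For $p=q=h$, the ring $K[J_\infty(V)]^{J_\infty(G)}$ is finitely generated as a differential algebra.
\end{enumerate}
\end{thm}

Theorem \ref{main} also applies to the other classical groups.

\begin{cor}\label{classical}
For all $p$, the analogue of \eqref{map} is surjective for $SO_h$ acting on $\Lambda^2W\oplus W^{\oplus p}$, and for $Sp_h$ ($h$ even) acting on $S^2W\oplus W^{\oplus p}$ or $\Lambda^2W\oplus W^{\oplus p}$.
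\end{cor}

For vectors alone, this is due to Linshaw and Song for $Sp_h$ \cite{LS2} and to Nichols for $SO_h$ \cite{N}. The corollary adds, in particular, the adjoint module to both results.

Unlike \cite{LS3}, we work only in characteristic zero, and we bound the relations without listing them. For $4\leq h\leq8$, Theorem \ref{main} holds, but the proof of Theorem \ref{converse} leaves finitely many $U$ undecided. All of them are sums of at most four exterior powers of $W$.

\subsection{Method of proof}
We pass to coinvariants of the current algebra and filter them by highest weights. This viewpoint comes from the Howe duality for current groups of Feigin, Khoroshkin and Makedonskyi \cite{FKM}. Nichols \cite{N} uses it too, and tests each layer against products of classical invariants at separate points, as we do. His upper bounds come from a known presentation of fusion products. Ours come from two lemmas. Lemma \ref{pieri} is a Pieri rule for current algebra modules built from Young diagrams with at most two columns. Lemma \ref{cyl} says that certain rings attached to graphs on a cylinder are reduced.

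Section \ref{sec:hw} sets up the filtration. In Section \ref{sec:basis} we determine its layers, assuming the two lemmas. Section \ref{sec:app} deduces the results above. The lemmas are proved in Sections \ref{sec:pieri} and \ref{sec:cyl}. All our modules are defined over $\mathbb Q$, so we may take $K=\mathbb C$ when quoting results.

\section{Highest weight vectors}\label{sec:hw}

\subsection{Coinvariants}
Let $\g=\mathfrak{sl}_h$. The ring $K[J_\infty(V)]$ is graded by degree and by weight, where $\partial$ raises weight by one. It is the graded dual of $S(V[t])$, via $\langle\phi,v^d/d!\rangle=\phi(v)$ for $\phi$ of degree $d$. As $G$ is connected, the invariant ring is the graded dual of the coinvariants
$$M=\bigoplus_d M_d,\qquad M_d=S^d(V[t])_{\g[t]}.$$
For $f\in K[V]$ put $f(x)=\sum_kx^k\bp^kf$. For $x\in K$ this is a linear functional on $S(V[t])$.

\begin{lemma}\label{crit}
The map \eqref{map} is surjective if the maps
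\begin{equation}\label{red}
M\to S(V[t]/\chi V[t])_{\g[t]},\qquad \chi\in K[t]\text{ squarefree},
\end{equation}
have zero common kernel.
\end{lemma}
\begin{proof}
If $\chi$ has roots $s_1,\dots,s_r$, the target is $(S(V)_\g)^{\otimes r}$ by the Chinese remainder theorem. Its graded dual is spanned by the products $g_1(s_1)\cdots g_r(s_r)$ with $g_i\in K[V]^G$. So an element of $M$ annihilated by the image of \eqref{map} lies in the common kernel.
\end{proof}

Let $\Sigma_d=K[y_1,\dots,y_d]^{\fS_d}$, the coordinate ring of the space of monic polynomials of degree $d$. It acts on $S^d(V[t])=(V^{\otimes d}[y_1,\dots,y_d])^{\fS_d}$, the $k$th power sum acting by the derivation induced by $t^k$. This makes $M_d$ a finitely generated graded $\Sigma_d$-module.

Depth is always taken at the irrelevant ideal, and is unchanged by restriction along finite graded ring maps. We will use Ischebeck's theorem \cite[Theorem 17.1]{Ma}:
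\begin{equation}\label{isch}
\Ext^i(Y,Y')=0\quad\text{for }i<\depth Y'-\dim Y.
\end{equation}

\subsection{A filtration}
Until the end of Section \ref{sec:basis}, $U$ has one of two forms.

\emph{Case I:} $U=U_1\oplus U_2$, with $U_1\in\{S^2W,\Lambda^2W\}$ and $U_2\in\{\Lambda^2W,\Lambda^2W^*\}$.

\emph{Case II:} $U=W\otimes W^*$.

Embed $\g$ diagonally in $\fl=\mathfrak{gl}_h\oplus\mathfrak{gl}_h$. The two summands of $\fl$ act on $U_1$ and $U_2$ respectively in Case I, and on the two tensor factors in Case II. On the vectors and covectors, $\fl$ acts through the first summand, whose matrix units we denote by $E_{ij}$.

Let $\ft\subset\fl$ be the diagonal subalgebra. Let $\fn$ consist of the pairs (strictly upper triangular, strictly lower triangular), and let $\fn^-$ be its opposite. Note that $\fl=\g+\ft+\fn$. Write $H_i$ for the simple coroots of $\mathfrak{gl}_h$, and put $\omega_i=\epsilon_1+\dots+\epsilon_i$.

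Let $\Delta_1,\Delta_2,\dots$ be the functions in the following table that belong to $U$. Each $\Delta_i$ is $\fn^-$-invariant and pairs nontrivially with just one weight $\beta_i$ of $S(U)$. The $\beta_i$ are linearly independent.
$$\begin{array}{l|l|l}
S^2W&\text{leading minor of size }j&(2\omega_j,0)\\
U_1=\Lambda^2W&\text{leading Pfaffian of size }2j&(\omega_{2j},0)\\
U_2=\Lambda^2W^*&\text{leading Pfaffian of size }2j&(0,-\omega_{2j})\\
U_2=\Lambda^2W&\text{trailing Pfaffian of size }2j&(0,\omega_h-\omega_{h-2j})\\
W\otimes W^*&\text{leading minor of size }j&(\omega_j,-\omega_j)
\end{array}$$

\begin{lemma}\label{unip}
$K[J_\infty(U)]^{\fn^-[t]}$ is the polynomial ring on the $\bp^k\Delta_i$.
\end{lemma}
\begin{proof}
If all $\Delta_i(t)$ are units, Gaussian elimination moves an arc to diagonal form (with $2\times2$ blocks in the skew case), whose entries are ratios of consecutive $\Delta_i(t)$. Arbitrary units occur. So the $\bp^k\Delta_i$ are algebraically independent, and every invariant is a polynomial $\psi$ in them divided by $\prod_i\Delta_i(0)^{e_i}$.

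We can also prescribe one $\Delta_i(t)$ arbitrarily, the others being arbitrary units. For the largest minor or Pfaffian, use the diagonal form. Otherwise replace two consecutive diagonal blocks by $\left(\begin{smallmatrix}\alpha&\gamma\\ \gamma&0\end{smallmatrix}\right)$, or in the skew case by $\alpha\, e_1\wedge e_2+\gamma\, e_1\wedge e_4+e_2\wedge e_3$; recall that units of $K[[t]]$ are squares. If $e_i>0$, it follows that $\psi$ vanishes whenever $\Delta_i(0)=0$, so $\psi$ is divisible by $\Delta_i(0)$. Hence the denominator cancels.
\end{proof}

Fix $a\geq0$ and let $N=S^a(U[t])$. Order the weights totally, so that adding a root of $\fn$ increases a weight. Let $N^{\geq\beta}$ and $N^{>\beta}$ be the $\fl[t]$-submodules generated by the weight spaces of weight $\geq\beta$ and $>\beta$. The module $\gr_\beta N=N^{\geq\beta}/N^{>\beta}$ is generated by its $\beta$-weight space, which equals that of $N/\fn^-[t]N$.

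By Lemma \ref{unip}, $\gr_\beta N=0$ unless $\beta=\sum m_i\beta_i$ with $m_i\geq0$ and $\sum m_i\deg\Delta_i=a$. Fix such a $\beta$. Pairing with $\prod_{i,s}\Delta_i(x_{is})$ identifies the $\beta$-weight space with
$$A=\bigotimes_iK[x_{i1},\dots,x_{im_i}]^{\fS_{m_i}}.$$
This is the polynomial ring on the coefficients of the $P_i(t)=\prod_s(t-x_{is})$. For $\xi\in\ft$, the element $\xi t^k$ acts on $A$ as multiplication by
\begin{equation}\label{cartan}
\sum_{i,s}\beta_i(\xi)x_{is}^k.
\end{equation}

\subsection{Relations}
For a commutative $K$-algebra $R$, a \emph{module over $R$} will mean an $R$-module with an $R$-linear action of $\fl[t]$ which is a finite sum of $\ft$-weight spaces. A \emph{highest weight vector} is a vector $w$ with $\fn[t]w=0$ and $\ft[t]w\subset Rw$.

Put $E_{ji}(u)=\sum_{k\geq0}(E_{ji}t^k)u^{-k-1}$. For $D\in R[t]$, the series $D(u)E_{ji}(u)w$ is a polynomial in $u$ if and only if $E_{ji}\otimes D\,R[t]$ kills $w$. For monic $D$, let $p_k(D)$ be the $k$th power sum of its roots.

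\begin{lemma}\label{weyl}
Let $w$ be a highest weight vector and $i<j$. Suppose that $(E_{ii}-E_{jj})t^kw=p_k(D)w$ for all $k\geq0$. Then $D(u)E_{ji}(u)w$ and $D(u)E_{ji}(u)^2w$ are polynomials in $u$.
\end{lemma}
\begin{proof}
Let $d=\deg D$. The universal integrable $\mathfrak{sl}_2[t]$-module generated by a highest weight vector of weight $d$ is $S^d(K^2[t])$; see \cite{CP} and \cite[Section 2.1]{FL}. So it suffices to treat this module over $\Sigma_d$, with $D=\prod(t-y_s)$. There the lowering series acts on the $s$th tensor factor as a square-zero operator divided by $u-y_s$, and both claims follow.
\end{proof}

\begin{defn}
A \emph{configuration} over $R$ is a finite family $C$ of pairs $c=(\lambda_c,x_c)$, where $x_c\in R$ and $\lambda_c$ is a dominant weight of $GL_h$ with $\lambda_{c,1}-\lambda_{c,h}\leq2$. For $i\leq j$ put
$$d_c(i,j)=\lambda_{c,i}-\lambda_{c,j},\qquad Q_{ij}(t)=\prod_{d_c(i,j)>0}(t-x_c).$$
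A highest weight vector $w$ has \emph{type} $C$ if $(E_{ii}t^k)w=\sum_c\lambda_{c,i}x_c^kw$ for all $i,k$, and $E_{ji}\otimes Q_{ij}R[t]$ kills $w$ for all $i<j$.
\end{defn}

Each $c$ contributes at most one factor to $Q_{ij}$, so this condition is stronger than Lemma \ref{weyl}. It is modelled on the relations of Demazure modules and fusion products \cite{CV}; compare also \cite[Proposition 4.2]{N}.

In Case I, let $\tilde A$ be obtained from $A$ by adjoining the $x_{is}$ for which $\Delta_i$ belongs to $U_1$. In Case II, let $\tilde A=A$. Then $A=\tilde A^\fS$ for a product $\fS$ of symmetric groups.

\begin{lemma}\label{cover}
There is an $\fS$-equivariant module $F$ over $\tilde A$, generated by an $\fS$-invariant highest weight vector $w$ with eigenvalues \eqref{cartan} and $\tilde Aw\cong\tilde A$, together with an $\fl[t]$-map $\rho:F\to\gr_\beta N$ such that $\rho(gw)=g$ for $g\in A$. In Case I, $w$ has type $\{(\beta_i,x_{is})\}$, where $\Delta_i$ runs over the functions belonging to $U_1$.
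\end{lemma}
\begin{proof}
Induce the $(\ft+\fn)[t]$-module $\tilde A$ to $\fl[t]$. Averaging over $\fS$ induces a map $\rho$ from this module to $\gr_\beta N$. Let $F$ be the quotient by $\{y\mid\rho(\tilde Ay)=0\}$. It has finitely many weights, and $\tilde Aw\cong\tilde A$ because the trace form of $\tilde A$ over $A$ has zero kernel.

It remains to check the type in Case I. Here $Q_{ij}=Q_{i,i+1}\cdots Q_{j-1,j}$, so by taking commutators we need only treat $j=i+1$. For $U_1=\Lambda^2W$, Lemma \ref{weyl} applies. Let $U_1=S^2W$, number its minors by size, and put $\Delta_0=1$. We must show that
$$\eta:A[t]\to\gr_\beta N,\qquad gt^k\mapsto(E_{i+1,i}t^k)g,$$
kills the ideal generated by $P_i(t)$.

Let $\phi\in K[J_\infty(U)]$ vanish on $N^{>\beta}$ and pair only with the weight $\beta-(\epsilon_i-\epsilon_{i+1},0)$. Its derivative $\phi_k$ along $E_{i+1,i}t^k$ is $\fn^-[t]$-invariant, so it is a polynomial in the coefficients of the $\Delta_j(t)$. Introduce a series $\theta=\sum\theta_kt^k$, and put $\Psi=\sum_k\phi_k\theta_k$ and $b=\theta\Delta_i$.

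The coefficients of $\theta(t)\prod\Delta_j(x_{js})$ form the basis dual to the monomial basis of $A[t]$, and under this duality $\Psi$ is the functional $\phi\circ\eta$. We claim that $\Psi$ is a polynomial in the coefficients of $b$ and the $\Delta_j$. It is then a combination of coefficients of the series obtained by setting $t=x_{i1}$, or zero if $m_i=0$. So it kills the ideal $(P_i(t))$, as required.

Write $\Psi=\psi(\Delta,b)/\Delta_i(0)^e$, with $\psi$ linear in $b$ and $e\geq0$ minimal. Consider arcs whose symmetric matrix $\sigma$ is diagonal except for $\sigma_{i,i+1}=\sigma_{i+1,i}$, and put $b=\Delta_{i-1}\sigma_{i,i+1}$. If the $\Delta_j$ are units, such an arc is obtained from one with diagonal $\sigma$ by applying $\exp(\theta E_{i+1,i})$, where $\theta=b/\Delta_i$. Now $\phi$ vanishes for diagonal $\sigma$, since its weight has odd entries, and the $\phi_k$ are invariant. Hence $\Delta_i(0)^e\phi=\psi(\Delta,b)$ on all the arcs considered.

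Choose $\Delta_i$ of order one, the other $\Delta_j$ units, and any $b$ with $b(0)^2=-\Delta_{i-1}(0)\Delta_{i+1}(0)$. These data come from such an arc, with
$$\sigma_{i+1,i+1}=\frac{b^2+\Delta_{i-1}\Delta_{i+1}}{\Delta_{i-1}\Delta_i}.$$
If $e>0$, then $\psi$ vanishes on all these data. The permitted $b$ span $K[[t]]$, so $\Delta_i(0)$ divides $\psi$. This contradicts minimality, and the claim follows.
\end{proof}

Let $X$ be $W$ or $W^*$, with weight basis $e_1,\dots,e_h$ and weights $\mu_1>\dots>\mu_h$. Suppose that a module $F'$ over $R$ is generated by a highest weight vector $w'$. The module $F'\otimes X[z]$ over $R[z]$, with $t$ acting on $X[z]$ as $z$, is exhausted by the submodules $F^k$ generated by $w'\otimes e_1,\dots,w'\otimes e_k$. The class of $w'\otimes e_k$ is a highest weight vector of $F^k/F^{k-1}$. The next lemma refines this filtration. Its proof is postponed to Section \ref{sec:pieri}.

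\begin{lemma}\label{pieri}
Suppose that $w'$ has type $C$.
\begin{enumerate}
\item $w'\otimes e_1$ has type $C\cup\{(\mu_1,z)\}$.
\item Let $k\geq2$ and $\bar F=F^k/F^{k-1}$. The pairs $c$ with $\lambda_c+\mu_k$ dominant can be numbered $c_1,\dots,c_r$ so that the following holds, with $\Theta_s=\prod_{i<s}(z-x_{c_i})$. The element $\Theta_{r+1}$ kills $\bar F$. In the module $\Theta_s\bar F/\Theta_{s+1}\bar F$ over $R[z]/(z-x_{c_s})$, the class of $\Theta_sw'\otimes e_k$ has the type obtained from $C$ by adding $\mu_k$ to $\lambda_{c_s}$.
\end{enumerate}
\end{lemma}

\section{A basis for the coinvariants}\label{sec:basis}

In this section we prove the following.

\begin{thm}\label{core}
If $U$ is admissible, the maps \eqref{red} have zero common kernel, and $\depth M_d\geq3$ for $d>7h^2$.
\end{thm}

The module $M$ is graded by the degree in each summand of $V$. Using this and the automorphism of $G$ that exchanges $W$ and $W^*$, we may assume that we are in Case I or II. Symmetric powers are direct summands of tensor powers. After increasing $p$ and $q$, it therefore suffices to treat $(N\otimes T)_{\g[t]}$, where
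$$T=W[z_1]\otimes\dots\otimes W[z_p]\otimes W^*[z_{p+1}]\otimes\dots\otimes W^*[z_n],$$
$n=p+q$ and $d=a+n$.

Fix $\beta$ and $F$ as in Lemma \ref{cover}, and put
$$R=\tilde A[z_1,\dots,z_n],\qquad \tilde M=(F\otimes T)_{\g[t]}.$$
For $\bk\in\{1,\dots,h\}^n$ let $e_\bk=e_{k_1}\otimes\dots\otimes e_{k_n}$, and let $\mu^j$ be the weight of its $j$th factor. For $1\leq i<h$ define
$$D_i^0=\prod_lP_l^{\beta_l(H_i,0)},\qquad D_i^j=D_i^{j-1}(t-z_j)^{\mu^j(H_i)},\qquad D_i'=\prod_lP_l^{-\beta_l(0,H_i)}.$$
Let $\Omega_\bk$ be the set of $K$-points $(x,z)$ of $\Spec R$ at which all $D_i^j$ are polynomials and $D_i^n=D_i'$ for all $i$.

\subsection{Linear independence}
For a point $(x,z)$, let $L(x)$ be the irreducible $\fl[t]$-module with highest weight vector $v_x$ and eigenvalues \eqref{cartan}. It is a tensor product of finite-dimensional evaluation modules at distinct points. The map $gw\mapsto g(x)v_x$ and the specialization $T\to T(z)$ induce
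$$\ev_{x,z}:\tilde M\to(L(x)\otimes T(z))_{\g[t]}.$$

\begin{lemma}\label{indep}
Let $y=\sum g_{\bk'}w\otimes e_{\bk'}$ with $g_{\bk'}\in R$, and let $\bk$ be lexicographically largest with $g_\bk\neq0$. If $g_\bk$ is nonzero at $(x,z)\in\Omega_\bk$, then $\ev_{x,z}(y)\neq0$.
\end{lemma}
\begin{proof}
Let $Y^{\leq}$ and $Y^<$ be the submodules of $L(x)\otimes T(z)$ generated by the $v_x\otimes e_{\bk'}$ with $\bk'\leq\bk$ and $\bk'<\bk$. Tensor with the factors of $T(z)$ one at a time. After $j$ steps, the weight placed at a point $s\in K$ takes the value $\operatorname{ord}_sD_i^j\geq0$ on $(H_i,0)$, so it is dominant. By the classical Pieri rule, $Y^\leq/Y^<$ is irreducible with highest weight vector $v_x\otimes e_\bk$.

Since $D_i^n=D_i'$, the factor of this module at each point $s$ is, as a $\g$-module, the tensor product of an irreducible module and its dual. The contraction is nonzero on the product of a highest and a lowest weight vector. This gives a $\g[t]$-invariant functional on $Y^\leq/Y^<$ that is nonzero on $v_x\otimes e_\bk$. It extends to $L(x)\otimes T(z)$ by complete reducibility.
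\end{proof}

\subsection{Spanning}
We use the following observation. If a module over $R'$ is generated by a highest weight vector $w'$, then its $\g[t]$-coinvariants are spanned by $R'w'$, because $\fl=\g+\ft+\fn$. If $(H_i,0)t^k$ and $(0,H_i)t^k$ act on $w'$ by $p_k(D_i^n)$ and $-p_k(D_i')$, then the coinvariants are killed by the coefficients of $D_i^n-D_i'$, by Newton's identities. In particular, they vanish unless the degrees agree.

\emph{Case I.} Apply Lemma \ref{pieri} $n$ times. This filters $F\otimes T$, with one layer for each \emph{history} $\gamma$. A history consists of a sequence $\bk$ and a choice of a pair $c_s$ at each step with $k_j\geq2$. Its layer is generated by $\Theta_\gamma w\otimes e_\bk$, where $\Theta_\gamma$ is the product of the corresponding factors $\Theta_s$. We discard the histories with $\deg D_i^n\neq\deg D_i'$ for some $i$.

Let $Z_\gamma\subset\Spec R$ be defined by the chosen equations $z_j=x_{c_s}$ and by $D_i^n=D_i'$. The latter equations simply determine the $P_l$ belonging to $U_2$, except the one for a Pfaffian of size $h$. So $Z_\gamma$ is an affine space contained in $\Omega_\bk$. Its coordinates are the variables $x_c$ of the final configuration and the coefficients of that remaining $P_l$. The layer of $\tilde M$ indexed by $\gamma$ is a quotient of $K[Z_\gamma]$. Thus $\tilde M$ is spanned by
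\begin{equation}\label{basis}
g\,\Theta_\gamma\, w\otimes e_\bk,\qquad g\text{ a monomial in the coordinates of }Z_\gamma.
\end{equation}

Order the histories with given $\bk$ lexicographically by the indices $s$. Then $\Theta_\gamma$ vanishes on $Z_{\gamma'}$ for $\gamma'<\gamma$. On $Z_\gamma$ it is a product of differences of distinct coordinates. So the products $g\Theta_\gamma$ with given $\bk$ are linearly independent as functions on $\Omega_\bk$. By Lemma \ref{indep}, \eqref{basis} is a basis of $\tilde M$, and the maps $\ev_{x,z}$ have zero common kernel. In particular, the layers of $\tilde M$ are exactly the $K[Z_\gamma]$.

A pair $c$ in the final configuration accounts for at most $h$ units of degree in $U_1$. It accounts for at most $2h$ vectors and $2h$ covectors, since $\lambda_{c,1}-\lambda_{c,h}\leq2$ throughout, and after its creation the vectors fix $\lambda_{c,1}$ and the covectors fix $\lambda_{c,h}$. Finally, it accounts for at most two Pfaffians of $U_2$. Hence $d\leq6h\dim Z_\gamma$, and $\depth\tilde M\geq3$ for $d>7h^2$.

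\emph{Case II.} Use the unrefined filtration $F^k$ at each step. At step $j$, if $k\geq2$, there is a unique $i$ with $\mu_k(H_i)=-1$. By Lemma \ref{weyl},
$$(E_{i+1,i}D_i^{j-1})(w'\otimes e_{k-1})=\pm D_i^{j-1}(z_j)\,w'\otimes e_k.$$
So $D_i^{j-1}(z_j)$ kills $F^k/F^{k-1}$, and $D_i^j$ becomes a polynomial. Let $\cR_\bk$ be the quotient of $R$ by these successive relations and by $D_i^n=D_i^0$; here $D_i'=D_i^0$. Its set of $K$-points is $\Omega_\bk$, and the layer of $\tilde M$ generated by $w\otimes e_\bk$ is a quotient of $\cR_\bk$. We prove the following in Section \ref{sec:cyl}.

\begin{lemma}\label{cyl}
$\cR_\bk$ is reduced, and $\depth\cR_\bk\geq3$ if $d>7h^2$.
\end{lemma}

Lift a basis of each $\cR_\bk$ to $R$. By reducedness, the lifts are linearly independent on $\Omega_\bk$. Lemma \ref{indep} then shows that the layers of $\tilde M$ are exactly the $\cR_\bk$, and that the $\ev_{x,z}$ have zero common kernel. Again $\depth\tilde M\geq3$ for $d>7h^2$.

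\begin{proof}[Proof of Theorem \ref{core}]
Filter $(N\otimes T)_{\g[t]}$ by the images of $N^{\geq\beta}\otimes T$, with layers $M^\beta$. Since $F^\fS$ is generated by $Aw$, the map $\rho$ induces a surjection $\tilde M^\fS\to M^\beta$. The derivations of $N$ induced by $t^k$ come from the center of $\fl[t]$. So this surjection is $\Sigma_d$-linear, where $\Sigma_d\to R$ is the finite map given by the polynomial $\prod_iP_i^{\deg\Delta_i}\prod_j(t-z_j)$.

Given $(x,z)$, choose a squarefree $\chi$ vanishing at all $x_{is}$ and $z_j$. The functional $\prod\Delta_i(x_{is})$ is nonzero and $\fn^-[t]$-invariant on the completely reducible module $S^a(U[t]/\chi U[t])$. It therefore defines a map from this module to $L(x)$. The composite $N\to L(x)$ kills $N^{>\beta}$ and sends $g\in A$ to $g(x)v_x$. We obtain a map
$$(N\otimes T)_{\g[t]}\to(L(x)\otimes T(z))_{\g[t]}$$
that factors through \eqref{red}. It induces a map on $M^\beta$ whose pullback to $\tilde M^\fS$ is $\ev_{x,z}$.

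Hence $M^\beta\cong\tilde M^\fS$, and these maps detect every nonzero element of $M^\beta$. This proves the first assertion. The second follows because $\tilde M^\fS$ is a direct summand of $\tilde M$.
\end{proof}

\section{Application}\label{sec:app}

\subsection{The fundamental theorems}
\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Lemma \ref{crit} and Theorem \ref{core}.

For (2), let $\cP$ be the polynomial ring on symbols for the $\bp^kf_i$, let $\cI$ be the ideal of relations, and let $\cE$ be the graded dual of $\cP$. Then $\cE_d$ is the coordinate ring of the space of tuples $(\chi_1,\dots,\chi_l)$ of monic polynomials for which $\prod\chi_i^{\deg f_i}$ has degree $d$. This space is a finite disjoint union of affine spaces, and the product map makes $\cE_d$ a finite $\Sigma_d$-module. By (1) and the homogeneity of the $f_i$, $M_d$ is a submodule of $\cE_d$.

Let $\kappa_{ij}:\cE_d\to\cE_i\otimes\cE_j$ be the transpose of multiplication, where $i+j=d$ and $i,j>0$. Put
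$$M_d'=\{y\in\cE_d\mid\kappa_{ij}y\in M_i\otimes M_j\text{ for all such }i,j\}.$$
Then $M_d'/M_d$ is dual to $Y_d=\cI_d/\sum_{i<d}\cI_i\cP_{d-i}$, the space of minimal relations of degree $d$.

Let $\chi=\chi'\chi''$ with $\chi',\chi''$ monic and coprime, of degrees $i,j>0$. The map $\kappa_{ij}$ is pullback along multiplication of tuples. By Hensel's lemma it identifies the completion of $\cE_d$ at $\chi$ with that of $\cE_i\otimes\cE_j$ at $(\chi',\chi'')$. The same argument applies to $S(V[t])$.

Modulo a fixed power of the maximal ideal at $(\chi',\chi'')$, the actions of $\g[t]$ on the two factors of $S^i(V[t])\otimes S^j(V[t])$ factor through powers of $\chi'$ and $\chi''$. By the Chinese remainder theorem, the coinvariants of $\g[t]$ and of $\g[t]\oplus\g[t]$ then agree. So $\kappa_{ij}$ also identifies the completions of $M_d$ and $M_i\otimes M_j$. Consequently $M_d'/M_d$ and $M_d\cap\bigcap\ker\kappa_{ij}$ are both supported on the curve $\{(t-s)^d\}$.

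Let $d>7h^2$. Since $\depth M_d\geq3$, the second of these modules is zero, so no $f_i$ has degree $d$. Thus $\cE_d$ is a sum of polynomial rings in at least two variables, and it has no nonzero submodule of dimension at most one. By \eqref{isch}, $\Ext^1(M_d'/M_d,M_d)=0$. So $M_d'/M_d$ embeds in $\cE_d$, and $Y_d=0$.

For any $d>0$, the weight spaces of $Y_d$ have bounded dimension, because $\dim M_d'/M_d\leq1$. The transpose $\ell$ of the first power sum is locally nilpotent on $Y_d$ and satisfies $[\ell,\partial]=d$. Hence $\partial$ is injective on $Y_d$, and so bijective in all large weights. Therefore $Y_d$ is finitely generated over $K[\partial]$. This proves (2).

For (3), $J_\infty(V/\!\!/G)$ is irreducible by Kolchin's theorem \cite{Ko}. The quotient map is smooth on a nonempty open set, so $J_\infty(V)\to J_\infty(V/\!\!/G)$ is dominant. Its source is reduced, so the kernel of \eqref{map} is the nilradical.
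\end{proof}

\subsection{Slices}
We recall from \cite[Corollary 3.6 and Theorem 3.13]{LSS} two facts about modules of reductive groups. First, surjectivity of \eqref{map} and differential finite generation of its target both pass to the slice representation at any closed orbit. Second, both properties fail for a finite group acting nontrivially.

\begin{proof}[Proof of Corollary \ref{classical}]
Take the slice at a nondegenerate element of one summand of $S^2W\oplus\Lambda^2W$ or $\Lambda^2W\oplus\Lambda^2W$. Up to a trivial summand, this gives the modules in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Only $(3)\Rightarrow(1)$ remains. For $2\leq k\leq h$, choose $h-k$ vectors and covectors with identity pairing matrix. Their orbit is closed, with stabilizer $SL_k$. The slice contains $U|_{SL_k}$ and a further copy of $K^k$. Hence
\begin{quote}
$(*)$ no closed $SL_k$-orbit in $U$ has a finite nontrivial stabilizer.
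\end{quote}

The Dynkin indices of $\Lambda^2K^k$, $S^2K^k$ and $\mathfrak{sl}_k$ are $k-2$, $k+2$ and $2k$. In an $SL_k$-module of index greater than $2k$, a general point has finite stabilizer \cite{AVE}, and therefore closed orbit \cite{P}. For even $k$, the element $-1$ acts trivially on these three modules and their duals. So $(*)$ implies
\begin{quote}
$(**)$ for even $k$, the summands of $U|_{SL_k}$ of these kinds have total index at most $2k$.
\end{quote}

Take $k=2$. The binary form $x^m+y^m$ violates $(*)$ for $m\geq3$, and $(**)$ allows at most one copy of $S^2K^2$. So all weights $\mu$ of $U$ satisfy $\mu_1-\mu_2\leq2$, with equality for at most one weight, counted with multiplicity. It follows that $U$ is a sum of exterior powers and at most one further irreducible module. The highest weight $\lambda$ of the latter has $\lambda_1-\lambda_h=2$ and $\lambda_2=\dots=\lambda_{h-1}$, so it is $S^2W$, $S^2W^*$ or $\g$. This settles $h\leq3$.

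Let $h\geq9$ and take $k=4$. The module $\Lambda^jW$ contains $\binom{h-4}{j-2}$ copies of $\Lambda^2K^4$. This number is at least $5$ for $3\leq j\leq h-3$, so by $(**)$ only $\Lambda^2W$ and $\Lambda^2W^*$ occur. Also by $(**)$, none of them occurs together with $\g$, and at most one together with $S^2W$ or $S^2W^*$. Finally, $k=8$ shows that at most two occur in any case. So $U$ is admissible.
\end{proof}

\section{Proof of Lemma \ref{pieri}}\label{sec:pieri}

The automorphism $E_{ij}\mapsto-E_{h+1-j,h+1-i}$ preserves the notion of type and exchanges $W$ and $W^*$, so assume $X=W$. Put $w_k=w'\otimes e_k$. The conditions on the $E_{ii}t^m$ are immediate. For $i<j$ and $\varphi\in R[z][t]$,
\begin{equation}\label{act}
(E_{ji}Q_{ij}\varphi)w_k=\delta_{ik}Q_{ij}(z)\varphi(z)w_j.
\end{equation}
This proves (1). Now let $k\geq2$ and $l=k-1$. Applying \eqref{act} to $w_l$ gives
\begin{equation}\label{low}
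Q_{lj}(z)w_j\in F^l\qquad(j\geq k).
\end{equation}
For $j=k$ this says that $\Theta_{r+1}=Q_{lk}(z)$ kills $\bar F$.

A pair $c$ with $d_c(l,k)>0$ has $\lambda_c\equiv\omega_l+\omega_{m(c)}$ modulo $\omega_h$, where $0\leq m(c)<h$. Number these pairs so that the values $m(c)$ appear in the order
$$l,\ l-1,\ \dots,\ 1,\ 0,\ h-1,\ h-2,\ \dots,\ k.$$
For $i<k$, those with $d_c(i,k)=2$ then form an initial segment. For $j>k$, those with $d_c(k,j)>0$ form a final segment.

Fix $c=c_s$. Let $w''$ be the class of $\Theta_sw_k$ in $\Theta_s\bar F/\Theta_{s+1}\bar F$, where $z=x_c$. Let $Q'_{ij}$ be the polynomials of the new configuration. We show that $E_{ji}\otimes Q'_{ij}R[t]$ kills $w''$.

\emph{Case 1:} $k\notin\{i,j\}$, or $j=k$ and $d_c(i,k)=2$. Then $Q'_{ij}=Q_{ij}$, and \eqref{act} applies.

\emph{Case 2:} $i=k$ and $d_c(k,j)=0$. Then $Q'_{kj}=(t-z)Q_{kj}$, and \eqref{act} applies.

\emph{Case 3:} $i=k$ and $d_c(k,j)>0$. Then $Q'_{kj}=Q_{kj}$. By our numbering, $Q_{lj}(z)$ divides $\Theta_sQ_{kj}(z)$. Now use \eqref{act} and \eqref{low}.

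\emph{Case 4:} $j=k$ and $d_c(i,k)=1$. Then $Q'_{ik}=Q_{ik}/(t-x_c)$. Put
$$D=\prod_{b\in C}(t-x_b)^{d_b(l,k)},\qquad \Xi=\prod_{d_b(l,k)>0,\ d_b(i,k)=2}(t-x_b).$$
Comparing exponents gives $DQ_{il}=\Xi Q_{ik}$. By our numbering, $\Xi(z)$ divides $\Theta_s$. We claim that
\begin{equation}\label{quad}
\Xi(u)Q_{ik}(u)E_{ki}(u)E_{kl}(u)w'\quad\text{is a polynomial in }u.
\end{equation}
For $i=l$ this is Lemma \ref{weyl}. For $i<l$, apply $E_{li}Q_{il}(t)$, which kills $w'$, to the polynomial $D(u)E_{kl}(u)^2w'$. The commutator $[E_{kl}(u),E_{li}Q_{il}(t)]$ is the part of $Q_{il}(u)E_{ki}(u)$ with negative powers of $u$. So this part, applied to $D(u)E_{kl}(u)w'$, gives a polynomial. The polynomial part does too, by Lemma \ref{weyl}. This proves \eqref{quad}.

Apply the operator in \eqref{quad} to $w_l\in F^l$. The result is a polynomial in $u$ plus
$$(1+\delta_{il})\,\frac{\Xi(u)y(u)}{u-z}\otimes e_k,$$
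where $y(u)$ is the polynomial
$$y(u)=Q_{ik}(u)E_{ki}(u)w'=\Big(E_{ki}\,\frac{Q_{ik}(t)-Q_{ik}(u)}{t-u}\Big)w'.$$
The coefficient of $u^{-1}$ gives $\Xi(z)y(z)\otimes e_k\in F^l$. Multiplying by $\Theta_s/\Xi(z)$ and passing to the layer where $z=x_c$, we get $(E_{ki}Q'_{ik})w''=0$. Finally, $Q'_{ik}R[t]=RQ'_{ik}+Q_{ik}R[t]$, and \eqref{act} covers the second summand. \qed

\section{Proof of Lemma \ref{cyl}}\label{sec:cyl}

We first treat a special class of graphs by following paths, and then reduce to this class using Soergel bimodules. Reduction by direct sum decompositions of such bimodules is familiar from link homology, where it is used for graphs closed up in an annulus \cite{Ra}. Our graphs also have ends on both boundary circles.

\subsection{Webs on a cylinder}
A \emph{web} $\Gamma$ is a finite directed graph drawn without crossings in $(\mathbb R/\mathbb Z)\times[0,1]$, with the first coordinate strictly increasing along edges. It meets the boundary only in univalent vertices, and each edge has an interior endpoint. Each edge $e$ has a degree $d_e\geq0$. At each interior vertex $v$, the incoming and outgoing degrees have the same sum $d_v$. Let $\delta(\Gamma)$ be the maximum of the $d_v$ and of the total degree of the edges that begin on the boundary.

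The ring $\cO(\Gamma)$ is generated by the coefficients of monic polynomials $f_e$ of degree $d_e$, subject to $\prod_{\rm in}f_e=\prod_{\rm out}f_e$ at each interior vertex. Monic polynomials can be cancelled, so for every set $S$ of interior vertices,
\begin{equation}\label{cut}
\prod_{e\text{ enters }S}f_e=\prod_{e\text{ leaves }S}f_e.
\end{equation}
Call $\Gamma$ \emph{pinched} if all edges meeting the lower circle have the same interior endpoint $v_0$.

\begin{lemma}\label{pinched}
If $\Gamma$ is pinched, then $\cO(\Gamma)$ is reduced and has depth at least $\delta(\Gamma)$.
\end{lemma}
\begin{proof}
Use induction on $\sum d_v$. Delete the edges of degree zero; the case with no edges is trivial.

We first choose an edge $e_0$. If some edge meets the lower circle, we may assume, after reversing all directions if necessary, that an edge $e_0$ begins there. Otherwise choose $e_0$ beginning on the upper circle. If no edge meets the boundary, first cut the highest edge crossing a general vertical segment, and bend both ends to the upper circle. By \eqref{cut} this does not change the ring.

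Let $\cO'=\cO(\Gamma)[z]/(f_{e_0}(z))$. It is free of finite positive rank over $\cO(\Gamma)$, so it suffices to treat $\cO'$. Put $c_e=f_e(z)$. Order the outgoing edges at each vertex from top to bottom, except that edges ending on the lower circle come first.

We attach a cyclic $\cO'$-module $Y_\pi$ to each directed walk $\pi$ starting with $e_0$. We stop a walk when it reaches the boundary or first revisits a vertex. Put $Y_{(e_0)}=\cO'$. Suppose that $\pi$ has not stopped and that $Y_\pi$ is killed by $c_e$ for all $e\in\pi$. Let $e_1,\dots,e_r$ be the outgoing edges at its endpoint. The vertex relation shows that $c_{e_1}\cdots c_{e_r}$ kills $Y_\pi$. So $Y_\pi$ is filtered with layers
$$Y_{\pi e_i}=c_{e_1}\cdots c_{e_{i-1}}Y_\pi\big/c_{e_1}\cdots c_{e_i}Y_\pi.$$
We say that $e_1,\dots,e_{i-1}$ are \emph{passed over} at this step.

We claim that $Y_\pi=0$ if $\pi$ revisits a vertex. Such a walk ends with a simple closed curve $L$. The first coordinate increases along $L$, so $L$ separates the two boundary circles. Let $S$ be the set of interior vertices on or below $L$, and let $\pi_0$ be the initial part of $\pi$ ending with its first edge into $S$.

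An edge leaving $S$ either leaves $L$ on its upper side, or runs from $v_0$ to the lower circle. In the latter case $\pi_0=(e_0)$. In both cases the edge is passed over after $\pi_0$. So $Y_\pi$ is a subquotient of $(\prod_{e\text{ leaves }S}c_e)Y_{\pi_0}$. This is zero by \eqref{cut}, because the last edge of $\pi_0$ enters $S$.

Thus $\cO'$ has a filtration with one cyclic layer $Y_\pi$ for each simple path $\pi$ from $e_0$ to the boundary, and $Y_\pi$ is killed by $I_\pi=(c_e\mid e\in\pi)$. Dividing the $f_e$ along $\pi$ by $t-z$ gives
$$\cO'/I_\pi\cong\cO(\Gamma-\pi)[z],$$
where $\Gamma-\pi$ is obtained by lowering the degrees along $\pi$ by one. By induction this ring is reduced, of depth at least $\delta(\Gamma)$.

Let $\mathfrak p$ be a minimal prime over $I_\pi$. For $e\notin\pi$, the image of $c_e$ in this ring is monic in $z$, so $c_e\notin\mathfrak p$. Hence all other layers vanish after localizing at $\mathfrak p$, and $(Y_\pi)_{\mathfrak p}=\cO'_{\mathfrak p}\neq0$. The annihilator of $Y_\pi$ therefore lies in every such $\mathfrak p$, which gives $Y_\pi\cong\cO'/I_\pi$. This proves the depth bound. It also shows that $\cO'$ embeds in the product of the fields $\cO'_{\mathfrak p}$, so $\cO'$ is reduced.
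\end{proof}

\subsection{Partial traces}
Let $\cP_r=K[y_1,\dots,y_r]$. For a partition $\nu$ of $[1,r]$ into intervals, put $B_\nu=\cP_r\otimes_{\cP_r^{\fS_\nu}}\cP_r$. Write $B_J$ if all blocks other than $J$ are singletons, and $B_s$ if $\fS_\nu=\{1,s\}$. Juxtaposition denotes the tensor product over $\cP_r$.

Soergel bimodules are the direct summands of finite sums of graded shifts of products of the $B_s$. By Soergel's theorem, their split Grothendieck ring, modulo grading shifts, is $\mathbb Z[\fS_r]$. Each $B_\nu$ is a Soergel bimodule, with class $\sum_{\sigma\in\fS_\nu}\sigma$ \cite{So,Wi}.

Fix $b,b',m\geq0$ with $b+m\leq r$ and $b'+m\leq r$, and put
$$\Tr B=B\Big/\sum_{i=1}^m\{y_{b+i}x-xy_{b'+i}\mid x\in B\}.$$

\begin{lemma}\label{trace}
For $B=B_{\nu_0}\cdots B_{\nu_n}$, the ring $\Tr B$ is reduced. Its depth is at least $r-m$, and at least $|J|$ for every block $J\subset[b+1,b+m]$ of $\nu_0$.
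\end{lemma}
\begin{proof}
Every such $\Tr B$ is the ring of a web. Draw $r$ strands of degree one, numbered upwards, and let each block of each $\nu_j$ meet in a vertex. Singleton blocks may be omitted or drawn as bivalent vertices. Close up the $m$ traced strands around the cylinder. The first $b$ incoming and the first $b'$ outgoing ends go to the lower circle, and the other free ends go to the upper circle.

Let $J$ be as in the statement, or empty, and put $\delta=\max(r-m,|J|)$. The number
$$\tau(B')=\sum_{i<\delta}\dim\Ext^i_{\Sigma_r}(K,\Tr(B_JB'))$$
is additive in the Soergel bimodule $B'$, so it defines a linear function on $\mathbb Z[\fS_r]$. For a simple reflection $s\in\fS_b$, we have $\tau(B_sB')=2\tau(B')$, since $\cP_r$ is free of rank two over $\cP_r^s$. So $\tau$ is left $\fS_b$-invariant, and likewise right $\fS_{b'}$-invariant.

Let $k\geq\max(b,b')$. Let $B'$ be a product of $B_s$ with $s$ fixing $[1,b]$ pointwise, and $B''$ a product of $B_s$ with $s$ fixing $[1,b']$ pointwise. The web of $B_JB'B_{[1,k]}B''$ is pinched. By Lemma \ref{pinched} and linearity,
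\begin{equation}\label{sum}
\sum_{\sigma\in\fS_k}\tau(u\sigma u')=0
\end{equation}
whenever $u$ fixes $[1,b]$ and $u'$ fixes $[1,b']$ pointwise.

We prove $\tau(\omega)=0$ for $\omega\in\fS_r$ by induction on $k(\omega)=|[1,b]\cup\omega[1,b']|$. With $k=k(\omega)$, we can write $\omega=u\sigma_0u'$, where $u,u'$ are as above and $\sigma_0\in\fS_k$. Every $\sigma\in\fS_k$ satisfies $k(u\sigma u')\leq k$. Equality holds exactly when $\sigma[b'+1,k]\subset[1,b]$, and these $\sigma$ form the single double coset $\fS_b\sigma_0\fS_{b'}$. So \eqref{sum} gives $\tau(\omega)=0$. Since $B_JB_{\nu_0}$ is a sum of shifted copies of $B_{\nu_0}$, the depth bounds follow.

We prove reducedness by induction on $r$, for all $b,b',m$ at once. If $r-m\leq1$, at most two edges meet the boundary. The web is then pinched, possibly after turning it upside down. So let $r-m\geq2$.

Consider a closed point of $\Spec\Tr B$ at which the variables do not all take the same value. By Hensel's lemma, each vertex relation splits in the completed local ring into one relation for each value. The strands carrying a given value form a diagram of the same kind, with fewer strands. The completed local ring is thus a completion of a tensor product of reduced finitely generated $K$-algebras, and is reduced. Hence the nilradical is supported on the line where all variables are equal. Since the depth is at least two, the nilradical is zero by \eqref{isch}.
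\end{proof}

\begin{proof}[Proof of Lemma \ref{cyl}]
Assume $\cR_\bk\neq0$, and number the minors by size. We have $\cR_\bk=\cR\otimes\Sigma_{m_h}$, where $\cR$ is generated by the $z_j$ and the coefficients of monic polynomials $D_i^j$, $1\leq i<h$, with $D_i^n=D_i^0$. Step $j$ moves a factor $t-z_j$ from $D_{k-1}$ to $D_k$ if $\mu^j=\epsilon_k$, and from $D_k$ to $D_{k-1}$ if $\mu^j=-\epsilon_k$. Here $D_0$ and $D_h$ are ignored.

Let $b$ and $c$ be the numbers of steps of weight $\epsilon_1$ and $-\epsilon_h$. Define $\cR^+$ by the same rules, but include $D_0^j$ and $D_h^j$, with $\deg D_0^0=b$ and $\deg D_h^0=c$. For these two indices we do not impose $D_i^n=D_i^0$.

The map $\cR\to\cR^+$ has a retraction. For $i\in\{0,h\}$, it sends $D_i^j$ to the product of the factors added to $D_i$ up to step $j$ and the factors removed from it after step $j$. Also $D_0^p=1$, so $\cR^+$ is generated over $\cR$ by the $c$ coefficients of $D_h^0$.

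Let $m=\sum_{i<h}m_i$, $r=b+m+c$ and $b'=\deg D_0^n$. Let $\nu_j$ have consecutive blocks of sizes $\deg D_0^j,\dots,\deg D_h^j$. The partitions $\nu_{j-1}$ and $\nu_j$ differ in one position, which carries the variable $z_j$. Hence $\Tr(B_{\nu_0}\cdots B_{\nu_n})$ is obtained from $\cR^+$ by adjoining ordered roots of monic polynomials, and is free of finite positive rank over $\cR^+$. By Lemma \ref{trace}, $\cR^+$ is reduced, of depth at least $b+c$ and at least $m_i$ for each $i<h$. So $\cR$ and $\cR_\bk$ are reduced.

Let $\mathfrak m$ be the irrelevant ideal of $\cR$. Since $\dim\cR^+/\mathfrak m\cR^+\leq c$, \eqref{isch} gives $H^j_{\mathfrak m}(\cR^+)=0$ for $j<\depth\cR^+-c$. As $\cR$ is a direct summand of $\cR^+$,
$$\depth\cR\geq b,\qquad\depth\cR\geq m_i-c\quad(i<h).$$
Starting the cycle at step $p+1$ and replacing $i$ by $h-i$ exchanges $b$ and $c$, so also $\depth\cR\geq c$.

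Suppose that $\depth\cR_\bk\leq2$. Then $b,c,m_h\leq2$ and all $m_i\leq4$, so $a=\sum im_i\leq2h^2$. The nonnegative integer $\sum_{i=0}^h(h-i)\deg D_i^j$ falls by one at each of the first $p$ steps and rises by one at each of the last $q$. It is at most $2h^2$ for $j=0$, and at most $2h^2+2h\leq3h^2$ for $j=n$. Therefore $d=a+p+q\leq7h^2$.
\end{proof}

\end{document}
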